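# Hyper Hoare Logic without Expressiveness: When Syntactic Proofs Suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyper Hoare Logic (HHL) proves and disproves hyperproperties using assertions about sets of states. Its completeness theorem allows arbitrary semantic assertions inside proofs. We study finite proofs that use only HHL's syntactic assertions, over a fixed first-order structure of values.

We give a proof system consisting of instances of HHL's rules and one new loop rule, and determine exactly the structures over which it is complete relative to entailment. They include all structures that are expressive in Cook's sense and all structures that are not recursively saturated. In particular, they include linear integer arithmetic and the ordered field of reals, where weakest preconditions are not expressible. For countable structures the result is optimal: wherever our system is incomplete, every sound effective system is incomplete. We show that this last statement fails without countability. Finally, over the integers and the reals, HHL's existing rules for while loops can replace the new rule.

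## 1 Introduction

The strength of a completeness theorem depends on what a proof may contain. Cook's theorem for Hoare logic [8] restricts assertions to first-order formulas over a structure $\mathfrak A$ of values, and lets an oracle decide entailments between them. It assumes that $\mathfrak A$ is *expressive*: first-order formulas can describe the effect of every loop. This assumption fails for common structures such as linear integer arithmetic, and without it Hoare logic can be incomplete [4, 20].

Hyper Hoare Logic, due to Dardinier and Müller [12], establishes triples $\{P\}\,C\,\{Q\}$ in which $P$ and $Q$ describe sets of states. Its completeness theorem [12, Thm. 2] treats every predicate on such sets as an assertion. The proof uses assertions such as "the current set is the result of running $C$ on the set $V$". The same paper defines a first-order syntax for assertions and several loop rules, but proves no completeness theorem for them.

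Recently, Dardinier, Martinček and Müller [11] obtained completeness with syntactic assertions for a richer logic, RHHL, whose assertions describe an indexed family of sets of states. Its expressions may apply arbitrary functions, and its completeness proof uses the weakest precondition of a loop as the invariant.

*The problem.* Two questions remain. First, do HHL's own assertions, over a single set of states, suffice? Second, what happens over a fixed signature, where weakest preconditions may not be expressible at all?

*This work.* We answer both questions. The main idea is that a set of states can store an infinite relation in its logical variables, and that an assertion can constrain this relation by first-order axioms. The effect of a loop then needs only an *implicit* definition. This weaker condition is necessary as well as sufficient for the completeness of our rules. Table 1 shows some consequences.

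| Structure | Expressive | Our rules are complete |
|---|---|---|
| $(\mathbb N,0,1,+,\times)$; finite structures | yes | yes |
| Linear integer arithmetic; the ordered field $\mathbb R$ | no | yes |
| Any finitely generated structure | not in general | yes |
| The field $\mathbb C$; countable recursively saturated models of Presburger arithmetic | no | no, nor is any sound effective system |

*Table 1. Completeness relative to entailment between syntactic hyper-assertions.*

The entailment oracle is strong. Over Presburger arithmetic it is already $\Pi^1_1$-hard [13], which is why our results do not conflict with the classical incompleteness theorems. This strength is unavoidable, because $\{P\}\,\mathbf{skip}\,\{Q\}$ is valid iff $P$ entails $Q$.

*Contributions.*

- We give finitary rules that are complete, for arbitrary quantifier alternation, exactly over the *implicitly expressive* structures (Thms. 2 and 4).
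- We prove that every structure that is not recursively saturated is implicitly expressive (Thm. 3).
- We prove that, over a countable structure, our rules are complete whenever any sound effective system is (Thm. 6). Countability cannot be dropped (Prop. 1).
- We prove that HHL's rules *While-*$\forall^*\exists^*$ and *While-*$\exists$ suffice for while loops over the integers, the reals and similar structures (Thm. 7).

*Outline.* Sect. 2 explains the ideas on examples. Sect. 3 presents the rules and proves soundness and completeness. Sect. 4 classifies the structures, and Sect. 5 treats HHL's rules for while loops. Sect. 6 discusses related work, and Sect. 7 concludes.

## 2 Tables and Closure, Informally

In this section, values range over $(\mathbb Z,0,1,+,-,<)$. The quantifiers $\forall\langle\varphi\rangle$ and $\exists\langle\varphi\rangle$ range over the current set of states. We write $\Box p$ if all these states satisfy $p$, and $\Diamond p$ if some state does.

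### 2.1 Storing a Relation in the Set of States

Consider the loop $(x:=x-1;\ y:=y-2x-1)^*$ and the postcondition $\Diamond(x=0\wedge y=0)$. The weakest precondition says that some state satisfies $x\ge0\wedge y=x^2$. No assertion expresses this: on singleton sets an assertion reduces to a formula of linear arithmetic, which cannot define squaring.

Now take two fresh logical variables $i,j$, and replace each state by infinitely many copies, one for each pair $(i,j)=(n,n^2)$ with $n\ge0$. The program cannot distinguish the copies. We call the set of pairs a *table*. The following linear assertion determines it:

$$\begin{aligned}&\Box(i\ge0)\ \wedge\ \Diamond(i=0\wedge j=0)\ \wedge\ \big(\forall\langle\varphi\rangle\forall\langle\psi\rangle.\ \varphi(i)=\psi(i)\Rightarrow\varphi(j)=\psi(j)\big)\\ &\wedge\ \big(\forall\langle\varphi\rangle\exists\langle\psi\rangle.\ \psi(i)=\varphi(i)+1\wedge\psi(j)=\varphi(j)+2\varphi(i)+1\big).\end{aligned}$$

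On sets that carry this table, the weakest precondition is a look-up:
$$\exists\langle\varphi\rangle\exists\langle\psi\rangle.\ \varphi(x)=\psi(i)\wedge\varphi(y)=\psi(j).$$

### 2.2 Reachability without a Variant

Proving that a loop reaches a state usually requires a well-founded variant, which a general structure may not provide. We use instead that the result of $C^*$ is closed under $C$. For example, after $(x:=x+1)^*$ we have $\forall v.\ \Diamond(x=v)\Rightarrow\Diamond(x=v+1)$. If $\Diamond(x=0)$ held before the loop, it still holds afterwards. These two assertions together entail $\forall v\ge0.\ \Diamond(x=v)$.

## 3 A Syntactic Proof System

### 3.1 Language and Semantics

Fix a finite signature $\tau$ with equality, and a $\tau$-structure $\mathfrak A$ whose domain $A$ has at least two elements. A *state* $\varphi$ assigns values in $A$ to infinitely many program variables and infinitely many logical variables.

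**Definition 1. Commands.** With $e$ a term and $b$ a quantifier-free formula over program variables,
$$C::=\mathbf{skip}\mid x:=e\mid x:=\mathit{nonDet}()\mid\mathbf{assume}\ b\mid C;C\mid C+C\mid C^*.$$

The first four forms are *atomic*. Let the tuple $\bar x$ of program variables contain the variables of $C$. We write $[\![C]\!]$ for the usual input-output relation of $C$ on values of $\bar x$. The constructs $;$, $+$ and $^*$ denote composition, union and reflexive-transitive closure. For a set $S$ of states,
$$\mathit{sem}(C,S)=\{\varphi[\bar x\mapsto\bar v]\mid\varphi\in S,\ (\varphi(\bar x),\bar v)\in[\![C]\!]\}.\tag{1}$$
We also write $S|\bar z=\{\varphi(\bar z)\mid\varphi\in S\}$ and $S[\bar t\mapsto T]=\{\varphi[\bar t\mapsto\bar w]\mid\varphi\in S,\ \bar w\in T\}$.

**Definition 2. Expressiveness and implicit expressiveness.** $\mathfrak A$ is *expressive* if every $[\![C]\!]$ is defined by a $\tau$-formula. It is *implicitly expressive* if for every $C$ there is a first-order sentence $\theta$, over $\tau$ and new relation symbols including a symbol $R_C$, such that

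1. some expansion of $\mathfrak A$ satisfies $\theta$, and
2. $R_C=[\![C]\!]$ in every expansion of $\mathfrak A$ that satisfies $\theta$.

Neither notion depends on the choice of $\bar x$, and the first implies the second. Finite structures are expressive, since each $D^*$ is then equivalent to a finite power of $D+\mathbf{skip}$.

### 3.2 Syntactic Hyper-Triples

**Definition 3. Assertions and triples** [12, Sect. 4.1]**.** Assertions are given by
$$P::=\ell\mid P\wedge P\mid P\vee P\mid\forall y.P\mid\exists y.P\mid\forall\langle\varphi\rangle.P\mid\exists\langle\varphi\rangle.P.$$
Here $\ell$ is $\top$, $\bot$, or a possibly negated atomic $\tau$-formula in value variables $y$ and look-ups $\varphi(z)$. Assertions in triples have no free state variables. They may have free value variables, called *parameters*.

We write $P\models Q$ if $S\models P$ implies $S\models Q$. The triple $\{P\}\,C\,\{Q\}$ is *valid* if $S\models P$ implies $\mathit{sem}(C,S)\models Q$. Both conditions range over all sets $S$ and all values of the parameters.

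Negation is defined by duality. We put $\Box p=\forall\langle\varphi\rangle.p(\varphi)$, $\Diamond p=\exists\langle\varphi\rangle.p(\varphi)$ and $\mathit{emp}=\Box\bot$. An assertion is *pure* if it has no state quantifier, and *positive* if it has no universal state quantifier. A *combination* of given assertions is built from them and from pure assertions using $\wedge$, $\vee$, $\forall y$ and $\exists y$.

**Lemma 1. Normal form.** *If $\bar z$ contains all variables that $Q$ looks up, then $Q$ is equivalent to a combination of assertions $\Diamond(\bar z=\bar v)$ and $\Box(\bar z\ne\bar v)$. Hence $S\models Q$ is a first-order property of $(\mathfrak A,S|\bar z)$.*

*Proof.* Replace $\exists\langle\varphi\rangle.B$ by $\exists\bar v.\ \Diamond(\bar z=\bar v)\wedge B[\bar v/\varphi(\bar z)]$ with $\bar v$ fresh, and dually for $\forall\langle\varphi\rangle$. ∎

Conversely, assertions can describe expansions of $\mathfrak A$ by finitely many relations. Give each new symbol $R$ its own logical variables $\bar t_R,t'_R,t''_R$, where $|\bar t_R|$ is the arity of $R$, and let $\bar t$ list all of them. A set $S$ determines an expansion $\mathfrak A_S$ by
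$$R=\{\varphi(\bar t_R)\mid\varphi\in S,\ \varphi(t'_R)=\varphi(t''_R)\}.$$
For a formula $\theta$, let $\theta^\circ$ result from replacing each atom $R(\bar e)$ by the positive assertion $\exists\langle\varphi\rangle.\ \varphi(\bar t_R)=\bar e\wedge\varphi(t'_R)=\varphi(t''_R)$, with $\varphi$ fresh.

**Lemma 2. Coding relations.** *We have $S\models\theta^\circ$ iff $\mathfrak A_S\models\theta$. The expansion $\mathfrak A_S$ depends only on $S|\bar t$, and every expansion is $\mathfrak A_S$ for some nonempty $S$.*

*Proof.* The first two claims hold by construction. For the third, take $S|\bar t$ to be the product, over all $R$, of the nonempty sets $\{(\bar u,a',a'')\mid\bar u\in R\text{ or }a'\ne a''\}$. ∎

### 3.3 Rules

**Definition 4. Tables.** Let $\bar t$ be a tuple of logical variables, and $\bar x$ a tuple of other variables of either kind. Let $\Theta$ be an assertion without parameters that looks up only $\bar t$. Define
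$$\begin{aligned}\mathit{Full}(\bar w)&=\forall\langle\varphi\rangle\exists\langle\psi\rangle.\ \psi(\bar x)=\varphi(\bar x)\wedge\psi(\bar t)=\bar w,\\ \mathit{Tab}&=(\mathit{emp}\vee\Theta)\wedge\forall\bar w.\ \big(\Box(\bar t\ne\bar w)\vee\mathit{Full}(\bar w)\big).\end{aligned}$$

Thus a nonempty $S$ satisfies $\mathit{Tab}$ iff $S\models\Theta$ and $S|\bar x\bar t=S|\bar x\times S|\bar t$.

For atomic $C$, the syntactic transformations of [12, Sect. 4] give an assertion $\mathit{sub}_C(Q)$ that holds of $S$ iff $Q$ holds of $\mathit{sem}(C,S)$. They act on each quantified state $\varphi$. An assignment substitutes $e(\varphi)$ for $\varphi(x)$. A non-deterministic assignment substitutes a fresh value variable, quantified like $\varphi$. An assumption restricts the quantifier to $b(\varphi)$.

Our rules follow. In them, $F$ is pure, $E$ is positive, and $U$ has the form $\forall\langle\varphi\rangle.E$.

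$$\frac{C\text{ atomic}}{\{\mathit{sub}_C(Q)\}\,C\,\{Q\}}\ (\textit{Atom})\qquad\frac{}{\{F\}\,C\,\{F\}}\ (\textit{Pure})\qquad\frac{\{P\}\,C_1\,\{M\}\quad\{M\}\,C_2\,\{Q\}}{\{P\}\,C_1;C_2\,\{Q\}}\ (\textit{Seq})$$

$$\frac{P\models P'\quad\{P'\}\,C\,\{Q'\}\quad Q'\models Q}{\{P\}\,C\,\{Q\}}\ (\textit{Cons})$$

$$\frac{\{P_1\}\,C\,\{Q_1\}\quad\{P_2\}\,C\,\{Q_2\}\quad\odot\in\{\wedge,\vee\}}{\{P_1\odot P_2\}\,C\,\{Q_1\odot Q_2\}}\ (\textit{And, Or})\qquad\frac{\{P\}\,C\,\{Q\}\quad\mathsf q\in\{\forall,\exists\}}{\{\mathsf qy.P\}\,C\,\{\mathsf qy.Q\}}\ (\textit{Forall, Exist})$$

$$\frac{\{P\}\,C_1\,\{U\}\quad\{P\}\,C_2\,\{U\}}{\{P\}\,C_1+C_2\,\{U\}}\ (\textit{ChoiceAll})\qquad\frac{\{P\}\,C_i\,\{E\}\quad i\in\{1,2\}}{\{P\}\,C_1+C_2\,\{E\}}\ (\textit{ChoiceOne})$$

$$\frac{\{I\}\,C\,\{I\}\quad I\models U}{\{I\}\,C^*\,\{U\}}\ (\textit{IterAll})\qquad\frac{}{\{E\}\,C^*\,\{E\}}\ (\textit{IterZero})\qquad\frac{\{P\}\,C\,\{E\}}{\{\top\}\,C^*\,\{P\Rightarrow E\}}\ (\textit{Closure})$$

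$$\frac{\{P\wedge\mathit{Tab}\}\,C\,\{Q\}\quad\Theta\not\models\mathit{emp}\quad\text{no variable of }\bar t\text{ occurs in }P\text{ or }Q}{\{P\}\,C\,\{Q\}}\ (\textit{Table})$$

We write $\vdash\{P\}\,C\,\{Q\}$ if the triple has a finite derivation. The rules are *complete over* $\mathfrak A$ if every valid triple has one.

Only *Closure* is new. *Table* is an instance of HHL's rule *LUpdate*. The choice rules, *IterAll* and *IterZero* are instances of HHL's *Choice* and *Iter*, combined with *True* and *Cons*. *Pure* follows from *True* and *FrameSafe*, and the remaining rules appear in [12].

### 3.4 Soundness and Completeness

**Theorem 1. Soundness.** *Every derivable triple is valid.*

*Proof.* *Atom* and *Seq* are immediate. *Pure*, *Cons*, *And*, *Or*, *Forall* and *Exist* are sound with any function on sets of states in place of $\mathit{sem}(C,\cdot)$.

Positive assertions are preserved by supersets, so assertions $\forall\langle\varphi\rangle.E$ are preserved by arbitrary unions. This justifies both choice rules and *IterZero*. For *IterAll*, each $\mathit{sem}(C^n,S)$ satisfies $I$ by induction on $n$, so their union satisfies $U$.

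For *Closure*, let $S'=\mathit{sem}(C^*,S)$. If $S'\models P$, then $\mathit{sem}(C,S')\models E$. Since $\mathit{sem}(C,S')\subseteq S'$, also $S'\models E$.

For *Table*, let $T$ be the projection to $\bar t$ of a nonempty set satisfying $\Theta$. If $S\models P$, then $S[\bar t\mapsto T]\models P\wedge\mathit{Tab}$. Hence $Q$ holds of
$$\mathit{sem}(C,S[\bar t\mapsto T])=\mathit{sem}(C,S)[\bar t\mapsto T].\tag{2}$$
As $T\neq\emptyset$ and $Q$ does not look up $\bar t$, it holds of $\mathit{sem}(C,S)$. ∎

**Theorem 2. Completeness.** *The rules are complete over every implicitly expressive structure.*

We prepare the proof with three lemmas. Fix a triple $\{P_0\}\,C_0\,\{Q_0\}$, and let $\bar x$ list the variables of $C_0$. By conjoining implicit definitions with disjoint new symbols, we obtain one sentence $\theta$ that implicitly defines $R_D=[\![D]\!]$ for all subcommands $D$ of $C_0$. Choose $\bar t$ fresh, and let $\mathit{Tab}$ be built from $\bar x$, $\bar t$ and $\Theta=\theta^\circ$. By Lemma 2, $\Theta\not\models\mathit{emp}$, and
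$$\text{if }\emptyset\ne S\models\mathit{Tab},\text{ then }\ S\models R_D(\bar u,\bar v)^\circ\iff(\bar u,\bar v)\in[\![D]\!].\tag{3}$$

**Lemma 3. Tables persist.** *The map $\mathit{sem}(D,\cdot)$ preserves $\Box(\bar t\ne\bar w)$, $\mathit{Full}(\bar w)$ and $\mathit{Tab}$. If $S\models\mathit{Tab}$ and $\mathit{sem}(D,S)\ne\emptyset$, then $\mathit{sem}(D,S)|\bar t=S|\bar t$.*

*Proof.* $\Box(\bar t\ne\bar w)$ is preserved because $D$ does not change $\bar t$. $\mathit{Full}(\bar w)$ is preserved because an execution from $\varphi$ can be repeated from any $\psi$ with $\psi(\bar x)=\varphi(\bar x)$. If $S\models\mathit{Tab}$, then $\mathit{Full}(\bar w)$ holds for every $\bar w\in S|\bar t$. A nonempty result therefore has the same projection to $\bar t$, and satisfies $\Theta$. ∎

**Lemma 4. Combining triples.** *Let $Q$ be a combination of assertions $B_i$, and let $Q'$ result from replacing each $B_i$ by $B'_i$. If $\vdash\{\mathit{Tab}\wedge B'_i\}\,D\,\{B_i\}$ for all $i$, then $\vdash\{\mathit{Tab}\wedge Q'\}\,D\,\{Q\}$.*

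*Proof.* By induction on the combination, using *Pure*, *And*, *Or*, *Forall* and *Exist*. Since $\mathit{Tab}$ has no parameters, *Cons* moves it across each connective and quantifier. ∎

Let $\bar z=\bar x\bar y$, where $\bar y$ is any tuple of further variables, possibly including $\bar t$. Define
$$\mathit{Pre}_D(\bar v,\bar w)=\exists\bar u.\ \Diamond(\bar z=\bar u\bar w)\wedge R_D(\bar u,\bar v)^\circ.$$
If $S\models\mathit{Tab}$, then $S\models\mathit{Pre}_D(\bar v,\bar w)$ iff $\mathit{sem}(D,S)\models\Diamond(\bar z=\bar v\bar w)$. This follows from (3) when $S\ne\emptyset$, and both sides are false otherwise.

Given $Q$, choose $\bar y$ large enough and put $Q$ in normal form. Replace each $\Diamond(\bar z=\bar v\bar w)$ by $\mathit{Pre}_D(\bar v,\bar w)$, and each $\Box(\bar z\ne\bar v\bar w)$ by $\neg\mathit{Pre}_D(\bar v,\bar w)$. The resulting assertion $\mathit{wp}_D(Q)$ satisfies
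$$\text{if }S\models\mathit{Tab},\text{ then }\ S\models\mathit{wp}_D(Q)\iff\mathit{sem}(D,S)\models Q.\tag{4}$$

Call $D$ *good* if every valid triple $\{P\}\,D\,\{Q\}$ with $P\models\mathit{Tab}$ is derivable.

**Lemma 5. Two postconditions suffice.** *$D$ is good if, for every $\bar y$,*
$$\vdash\{\mathit{Tab}\wedge\neg\mathit{Pre}_D(\bar v,\bar w)\}\ D\ \{\Box(\bar z\ne\bar v\bar w)\},\tag{5}$$
$$\vdash\{\mathit{Tab}\wedge\mathit{Pre}_D(\bar v,\bar w)\}\ D\ \{\Diamond(\bar z=\bar v\bar w)\}.\tag{6}$$

*Proof.* Lemma 4 gives $\vdash\{\mathit{Tab}\wedge\mathit{wp}_D(Q)\}\,D\,\{Q\}$. If $\{P\}\,D\,\{Q\}$ is valid and $P\models\mathit{Tab}$, then $P\models\mathit{wp}_D(Q)$ by (4). Apply *Cons*. ∎

The triples in (5) and (6) are valid, so they are derivable for every good $D$.

*Proof of Theorem 2.* We show by induction that every subcommand of $C_0$ is good. If $\{P_0\}\,C_0\,\{Q_0\}$ is valid, we then have $\vdash\{P_0\wedge\mathit{Tab}\}\,C_0\,\{Q_0\}$, and *Table* finishes the proof. We leave uses of *Cons* implicit.

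*Atomic commands* are good by *Atom*.

*Case $D_1;D_2$.* Let $\{P\}\,D_1;D_2\,\{Q\}$ be valid with $P\models\mathit{Tab}$, and put $M=\mathit{Tab}\wedge\mathit{wp}_{D_2}(Q)$. By Lemma 3 and (4), $\{P\}\,D_1\,\{M\}$ and $\{M\}\,D_2\,\{Q\}$ are valid, hence derivable. Apply *Seq*.

*Case $D_1+D_2$.* The triple (5) remains valid when its command is replaced by either branch, so *ChoiceAll* derives it. The precondition of (6) entails $(\mathit{Tab}\wedge\mathit{Pre}_{D_1})\vee(\mathit{Tab}\wedge\mathit{Pre}_{D_2})$. Apply *ChoiceOne* to (6) for each branch, and then *Or*.

*Case $D^*$.* For (5), let $I=\mathit{Tab}\wedge\neg\mathit{Pre}_{D^*}(\bar v,\bar w)$. The triple $\{I\}\,D\,\{I\}$ is valid, by Lemma 3 and because $\mathit{sem}(D^*,\mathit{sem}(D,S))\subseteq\mathit{sem}(D^*,S)$. It is therefore derivable. Moreover, $I\models\Box(\bar z\ne\bar v\bar w)$ because $S\subseteq\mathit{sem}(D^*,S)$. Apply *IterAll*.

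For (6), we derive three triples.

(a) $\{K\}\,D^*\,\{K\}$, where $K=\Diamond(\bar z=\bar u\bar w)\wedge R_{D^*}(\bar u,\bar v)^\circ$. This is *IterZero*, since $K$ is positive.

(b) $\{\mathit{Tab}\}\,D^*\,\{\mathit{Tab}\}$. By Lemma 1, $\mathit{Tab}$ is equivalent to a combination of assertions $B$ of the forms $\Diamond(\bar t=\bar s)$, $\Box(\bar t\ne\bar s)$ and $\mathit{Full}(\bar s)$. By Lemma 4 it suffices to derive $\{\mathit{Tab}\wedge B\}\,D^*\,\{B\}$ for each. For the first form, use *IterZero*. For the other two, $\{\mathit{Tab}\wedge B\}\,D\,\{\mathit{Tab}\wedge B\}$ is valid by Lemma 3, hence derivable, and *IterAll* applies with $U=B$.

(c) $\{\top\}\,D^*\,\{H\}$, where $H=\forall\bar r.\ \big(\mathit{Tab}\wedge\mathit{Pre}_D(\bar r,\bar w)\Rightarrow\Diamond(\bar z=\bar r\bar w)\big)$. Apply *Closure* to (6) for $D$, and then *Forall*.

By *And*, we get $\vdash\{\mathit{Tab}\wedge K\}\,D^*\,\{\mathit{Tab}\wedge K\wedge H\}$. Let $S$ satisfy this postcondition, and put $X=\{\bar r\mid\bar r\bar w\in S|\bar z\}$. By $K$ and (3), $\bar u\in X$ and $(\bar u,\bar v)\in[\![D^*]\!]$. By $H$ and (3), $X$ is closed under $[\![D]\!]$. Hence $\bar v\in X$, so the postcondition entails $\Diamond(\bar z=\bar v\bar w)$. Applying *Exist* to $\bar u$ yields (6). ∎

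This proof does not use the finiteness of $\tau$. It therefore also covers assertion languages that allow arbitrary predicates on values. It further yields a syntactic version of HHL's theorem on disproving triples [12, Thm. 5].

**Corollary 1. Disproving triples.** *Let $\mathfrak A$ be implicitly expressive. Then $\{P_0\}\,C_0\,\{Q_0\}$ is invalid iff $\vdash\{P'\}\,C_0\,\{\neg Q_0\}$ for some satisfiable assertion $P'$ that entails $P_0$.*

*Proof.* One direction is soundness. For the other, take $P'=P_0\wedge\mathit{Tab}\wedge\mathit{wp}_{C_0}(\neg Q_0)$ and use (4) and Thm. 2. If $S$ is a counterexample and $T$ is as in the proof of Thm. 1, then $S[\bar t\mapsto T]\models P'$. ∎

## 4 The Exact Range of Completeness

### 4.1 Background and Clocks

$\mathfrak A$ is *recursively saturated* if the following holds for every computable sequence of $\tau$-formulas $p_k(y,\bar y)$ and every tuple $\bar a$: if each finite set of the formulas $p_k(y,\bar a)$ has a common solution $y$, then they all do. We use two classical results.

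**Fact 1** (Craig and Vaught [10], strengthening Kleene [15])**.** *Let $\Gamma$ be a recursively enumerable first-order theory in a finite signature, with only infinite models. There is a sentence with additional relation symbols such that the reducts of its models are exactly the models of $\Gamma$.*

**Fact 2** (Barwise and Schlipf [2], Ressayre [18])**.** *Every countable recursively saturated $\mathfrak A$ has the following property:*

(R) *Every sentence with additional relation symbols that is consistent with $\mathrm{Th}(\mathfrak A)$ holds in some expansion of $\mathfrak A$.*

The next definition axiomatizes the semantics of a command, using an ordered set $N$ to count iterations.

**Definition 5. Clocks.** The sentence $\mathrm{Clock}(C)$ uses new symbols $N$ and $\sqsubset$, a symbol $R_D$ for each subcommand $D$ of $C$, and a symbol $J_D$ for each subcommand $D^*$. Write $J_D^n$ for the relation $J_D(n,\cdot,\cdot)$. The sentence states:

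1. $\sqsubset$ is a strict linear order on $N$ with a least element $0$. Every $n\in N$ has an immediate successor $n^+$ and, unless $n=0$, an immediate predecessor.
2. $R_D=[\![D]\!]$ for atomic $D$. Moreover, $R_{D_1;D_2}=R_{D_1};R_{D_2}$, $\ R_{D_1+D_2}=R_{D_1}\cup R_{D_2}$, and $R_{D^*}=\bigcup_{n\in N}J_D^n$.
3. $J^0_D$ is the identity, $J_D^{n^+}=J_D^n;R_D$ for $n\in N$, and $J^n_D=\emptyset$ for $n\notin N$.

For $k\in\mathbb N$, let $\underline k$ denote the $k$-th successor of $0$, which is definable. These elements are *standard*, and an expansion is *standard* if $N$ has no other elements. Let $\mathrm{Ind}$ be the induction scheme along $N$, for all formulas of the expanded signature, with parameters.

Every infinite $\mathfrak A$ has a standard expansion satisfying $\mathrm{Clock}(C)$. In any such expansion $R_D=[\![D]\!]$ for all $D$, by induction on $D$. Also $\mathrm{Ind}$ holds there, whatever further relations are added.

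### 4.2 Structures That Are Not Recursively Saturated

**Theorem 3. Sufficient condition.** *If $\mathfrak A$ is not recursively saturated, then it is implicitly expressive.*

*Proof.* Let $(p_k)$ and $\bar a$ witness the failure of recursive saturation. Then $A$ is infinite. Given $C$, let $\Gamma$ consist of $\mathrm{Clock}(C)$, the axioms
$$\forall y,\bar y.\ G(\underline k,y,\bar y)\Leftrightarrow p_k(y,\bar y)\qquad(k\in\mathbb N)$$
for a new symbol $G$, and $\mathrm{Ind}$. Some standard expansion of $\mathfrak A$ satisfies $\Gamma$.

In any expansion of $\mathfrak A$ satisfying $\Gamma$, consider the property $\exists y.\ \forall m\sqsubseteq n.\ G(m,y,\bar a)$ of $n\in N$. It holds for standard $n$, because finitely many $p_k(y,\bar a)$ have a common solution. It fails for nonstandard $n$, because $y$ would solve them all. So the standard elements form a definable set, which contains $0$ and is closed under successor. By $\mathrm{Ind}$ the expansion is standard, and hence $R_C=[\![C]\!]$. Fact 1 replaces $\Gamma$ by a single sentence. ∎

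The resulting sentence holds in some expansion of *every* infinite $\tau$-structure. So in this case the side condition $\Theta\not\models\mathit{emp}$ needs no oracle query.

**Example 1.** The following structures are not recursively saturated, nor is any expansion of them. The rules are therefore complete over all of them.

- Infinite structures generated by a finite tuple $\bar a$. Use the formulas $y\ne e(\bar a)$ for all terms $e$.
- Nontrivial Archimedean ordered groups, such as $\mathbb Z$, $\mathbb Q$ and $\mathbb R$. Use $y>k\cdot a$ for a fixed $a>0$.
- Finite lists over any nonempty set, with $\mathit{nil}$ and $\mathit{tail}$. Use $\mathit{tail}^k(y)\ne\mathit{nil}$.

### 4.3 Implicit Expressiveness Is Necessary

We now extract an implicit definition of $[\![C]\!]$ from a derivation. The triple we use says that a conditional with two identical branches does not reveal its guard.

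**Theorem 4. Necessary condition.** *If the rules are complete over $\mathfrak A$, then $\mathfrak A$ is implicitly expressive.*

*Proof.* We may assume that $A$ is infinite. Let $C$ have variables $\bar x$. Take fresh program variables $f,g$ and logical variables $\bar l$, and put
$$\begin{aligned}C_1&=\mathbf{assume}\ f=g;\ C,\qquad C_2=\mathbf{assume}\ f\ne g;\ C,\\ P&=\Box(\bar l=\bar x)\wedge\forall\bar u,a,a'.\ \Diamond(\bar x=\bar u\wedge f=a\wedge g=a'),\\ Q&=\forall\bar u,\bar v.\ \Diamond(f=g\wedge\bar l\bar x=\bar u\bar v)\Leftrightarrow\Diamond(f\ne g\wedge\bar l\bar x=\bar u\bar v).\end{aligned}$$
The triple $\{P\}\,C_1+C_2\,\{Q\}$ is valid, since in the final set each side of the equivalence holds iff $(\bar u,\bar v)\in[\![C]\!]$. Let $\Delta$ be a derivation of it, and let $\bar z$ list all program and logical variables in $\Delta$.

Suppose the uses of *Table* in $\Delta$ involve $(\bar t_i,\Theta_i)$ for $i=1,\dots,m$. For each $i$, take a new symbol $T_i$ and an axiom saying that $T_i$ is nonempty and that sets with $S|\bar t_i=T_i$ satisfy $\Theta_i$. This axiom is first-order by Lemma 1. Let $\Gamma$ consist of these axioms, $\mathrm{Clock}(C)$ and $\mathrm{Ind}$. By the side conditions of *Table*, some standard expansion of $\mathfrak A$ satisfies $\Gamma$. By Fact 1, it remains to show that $R_C=[\![C]\!]$ in every expansion $\mathfrak B$ of $\mathfrak A$ that satisfies $\Gamma$.

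For subcommands $D$ of $C$, define $\mathit{sem}_{\mathfrak B}(D,S)$ by (1) with $R_D$ in place of $[\![D]\!]$. Extend this to $C_1$ by giving $\mathbf{assume}\ f=g$ its usual meaning. Call $S$ *definable* if $S=\{\varphi\mid\varphi(\bar z)\in X\}$ for some $X$ definable in $\mathfrak B$ with parameters. Definable sets are closed under $\mathit{sem}_{\mathfrak B}(D,\cdot)$ and under $S\mapsto S[\bar t_i\mapsto T_i]$.

*Claim 1. Every triple in $\Delta$ about a subcommand of $C_1$ holds for $\mathit{sem}_{\mathfrak B}$ on definable initial sets.*

We repeat the proof of Thm. 1 by induction on $\Delta$, using $T_i$ for the $i$-th use of *Table*. Only the iteration rules need comment. *IterZero* and *Closure* use that $R_{D^*}$ contains the identity and $R_{D^*};R_D$, which follows from $\mathrm{Clock}(C)$. For *IterAll*, let $S_n$ be the image of $S$ under $J_D^n$. These sets are definable uniformly in $n$, so $S_n\models I$ is a first-order property of $n$ by Lemma 1. It holds for $0$. It passes from $n$ to $n^+$ by the induction hypothesis for the premise, since $S_{n^+}=\mathit{sem}_{\mathfrak B}(D,S_n)$. By $\mathrm{Ind}$ it holds throughout $N$. Hence $\mathit{sem}_{\mathfrak B}(D^*,S)=\bigcup_{n\in N}S_n$ satisfies $U$.

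*Claim 2. Every triple in $\Delta$ about $C_1+C_2$ holds on definable initial sets for the map*
$$\mathit{mix}(S)=\mathit{sem}_{\mathfrak B}(C_1,S)\cup\mathit{sem}(C_2,S).$$

Again use induction on $\Delta$. For the two choice rules, apply Claim 1 to $C_1$ and Thm. 1 to $C_2$. *Table* is sound because $\mathit{mix}$ satisfies (2). The other applicable rules are sound for every map.

The set $S=\{\varphi\mid\varphi(\bar l)=\varphi(\bar x)\}$ is definable and satisfies $P$. By Claim 2, $\mathit{mix}(S)\models Q$, which says exactly that $R_C=[\![C]\!]$. ∎

### 4.4 Optimality

Let $\mathrm{Ent}$ be the set of true entailments over $\mathfrak A$, and $\mathrm{Val}$ the set of valid triples. Call a proof system *effective* if its derivable triples are recursively enumerable with oracle $\mathrm{Ent}$. Our system is effective. The definition also admits systems that are designed for, and sound over, just one structure.

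**Theorem 5. Impossibility.** *If $\mathfrak A$ satisfies (R) and is not expressive, then $\mathrm{Val}$ is not hyperarithmetic in $\mathrm{Ent}$. In particular, no effective system is sound and complete over $\mathfrak A$.*

*Proof.* Let $Z\subseteq\mathbb N$ be the set of codes of sentences in $\mathrm{Th}(\mathfrak A)$. By Lemma 1, $P\not\models Q$ says that some expansion of $\mathfrak A$ satisfies a sentence computed from $P$ and $Q$. By (R), this is equivalent to the consistency of that sentence with $\mathrm{Th}(\mathfrak A)$. So $\mathrm{Ent}$ is recursively enumerable in $Z$. It suffices to show that $\mathrm{Val}$ is $\Pi^1_1$-hard relative to $Z$.

A smallest command whose relation is not definable has the form $D^*$, with $[\![D]\!]$ definable. Put $D'=D+\mathbf{skip}$ and $L=(D')^*$. The definable relations $[\![D']\!]^k$ increase strictly with $k$, since otherwise one of them would be $[\![D^*]\!]$. In particular, $A$ is infinite. Extend $\mathrm{Clock}(L)$ by axioms saying:

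- $R_{D'}$ agrees with a fixed $\tau$-formula that defines $[\![D']\!]$, and $J_{D'}^m\subsetneq J_{D'}^n$ whenever $m\sqsubset n$.
- Two ternary relations are the graphs of operations on $N$ that satisfy the recursion equations for addition and multiplication.
- $Y$ and $Z'$ are subsets of $N$. If $k$ codes a $\tau$-sentence $\sigma$, then $Z'(\underline k)\Leftrightarrow\sigma$. For other $k$, $\neg Z'(\underline k)$.

Let $\theta$ be the sentence given by Fact 1. The standard expansions satisfying $\theta$ induce on $N$ exactly the structures $(\mathbb N,+,\times,Z,Y)$, for arbitrary $Y\subseteq\mathbb N$. In these expansions $R_L=[\![L]\!]$. If an expansion satisfying $\theta$ has a nonstandard element $n$, then
$$[\![L]\!]=\bigcup_{k\in\mathbb N}J_{D'}^{\underline k}\subseteq J_{D'}^n\subsetneq J_{D'}^{n^+}\subseteq R_L.$$
Thus an expansion satisfying $\theta$ is standard iff $R_L\subseteq[\![L]\!]$.

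For an arithmetic sentence $\chi$ with predicates $Z'$ and $Y$, interpreted on $N$, consider the triple
$$\{\theta^\circ\wedge\Box(\bar l=\bar x)\wedge\forall\bar u.\Diamond(\bar x=\bar u)\}\ \ L\ \ \{\big(\forall\bar u,\bar v.\ R_L(\bar u,\bar v)^\circ\Rightarrow\Diamond(\bar l\bar x=\bar u\bar v)\big)\Rightarrow\chi^\circ\},$$
where $\bar l$ are fresh logical variables. As $S$ ranges over the sets satisfying the precondition, $\mathfrak A_S$ ranges over all expansions satisfying $\theta$, by Lemma 2. The final set $S'$ has $S'|\bar l\bar x=[\![L]\!]$. It also has $\mathfrak A_{S'}=\mathfrak A_S$, because $S\subseteq S'$ and $L$ does not change $\bar t$. So the postcondition says that $\chi$ holds if $\mathfrak A_S$ is standard.

The triple is therefore valid iff $(\mathbb N,+,\times,Z,Y)\models\chi$ for all $Y$. The set of such $\chi$ is $\Pi^1_1$-complete relative to $Z$, and so is not hyperarithmetic in $Z$ [19, Ch. 16]. ∎

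**Example 2.** The field $\mathbb C$ satisfies (R). Indeed, by the Löwenheim–Skolem theorems, a sentence consistent with its theory holds in an expansion of some algebraically closed field of characteristic $0$ and size $2^{\aleph_0}$, and that field is isomorphic to $\mathbb C$. It is not expressive, because a loop generates $\mathbb N$, while definable subsets of $\mathbb C$ are finite or cofinite. So no effective system is sound and complete over $\mathbb C$, although ours is over $\mathbb R$.

**Theorem 6. Dichotomy.** *For a countable structure $\mathfrak A$, the following are equivalent:*

1. *The rules of Sect. 3.3 are complete over $\mathfrak A$.*
2. *Some effective proof system is sound and complete over $\mathfrak A$.*
3. *$\mathfrak A$ is expressive or is not recursively saturated.*

*Proof.* (1) implies (2) by Thm. 1. (2) implies (3) by Fact 2 and Thm. 5. (3) implies (1) by Thms. 2 and 3. ∎

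One might hope that (1) and (2) are equivalent for all structures. They are not, because an uncountable structure can record its own valid triples in the cardinalities of its definable sets.

**Proposition 1. Countability is needed.** *There is a structure $(A,s)$, with $s$ a permutation, that is not implicitly expressive but for which $\mathrm{Val}$ is decidable with oracle $\mathrm{Ent}$.*

*Proof.* Effectively enumerate the triples over this signature as $\Phi_1,\Phi_2,\dots$. Put $\kappa_\alpha=\beth_{\alpha+1}$, so that $\kappa_\alpha^{\aleph_0}=\kappa_\alpha$. We define structures $\mathfrak A_\alpha$ by recursion on $\alpha<\omega_1$. Let $r_\alpha(n)$ be the least $\beta<\alpha$ such that $\Phi_n$ is valid over $\mathfrak A_\beta$, or $\alpha$ if there is none. Let $\mathfrak A_\alpha$ have $\kappa_\alpha$ infinite cycles and, for each $n\ge1$, exactly $\kappa_{r_\alpha(n)}$ cycles of length $n$. For $\alpha<\beta$ we have $r_\alpha(n)=\min(\alpha,r_\beta(n))$.

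A triple that fails over $\mathfrak A_\beta$ also fails over $\mathfrak A_\alpha$ for $\alpha<\beta$. To see this, expand $\mathfrak A_\beta$ by a standard clock for the command, by the projection of a counterexample to the variables of the triple, and by the values of the parameters. By Lemma 1, the failure is a first-order property of this expansion. Take an elementary substructure of size $\kappa_\alpha$ that contains $N$, $\kappa_\alpha$ infinite cycles, and $\kappa_{r_\alpha(n)}$ cycles of each length $n$. It is a union of cycles, with at most $\min(\kappa_\alpha,\kappa_{r_\beta(n)})=\kappa_{r_\alpha(n)}$ cycles of length $n$. So its reduct is isomorphic to $\mathfrak A_\alpha$. Its clock is still standard, so the triple fails there.

The sets of valid triples thus increase with $\alpha$. There are only countably many triples, so for some $\gamma$ these sets agree at $\gamma$ and $\gamma+1$. Let $\mathfrak A=\mathfrak A_{\gamma+1}$. Then $\Phi_n$ is valid over $\mathfrak A$ iff $r_{\gamma+1}(n)\le\gamma$, that is, iff there is no injection from $A$ into the points on cycles of length $n$. Let $\iota_n$ say that a new binary relation is the graph of such an injection. By Lemma 2, $\Phi_n$ is valid iff $\iota_n^\circ\models\bot$.

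Finally, suppose that $\theta$ implicitly defines $R=[\![(x:=s(x))^*]\!]$. Take an expansion satisfying $\theta$ and form its ultrapower by a nonprincipal ultrafilter on $\mathbb N$. The ultrapower satisfies $\theta$. Since $\kappa_\alpha^{\aleph_0}=\kappa_\alpha$ for all $\alpha$, it has the same number of cycles of each length as $\mathfrak A$, so its reduct is isomorphic to $\mathfrak A$. Hence $R$ must be reachability in the ultrapower too. But for $a$ on an infinite cycle, $R$ relates the classes of the sequences $(a)_i$ and $(s^i(a))_i$, which lie on different cycles. This is a contradiction. ∎

## 5 Completeness of HHL's Rules for While Loops

As in [12], define
$$\mathbf{if}\,(b)\,\{D\}=(\mathbf{assume}\ b;D)+\mathbf{assume}\ \neg b,\qquad\mathbf{while}\,(b)\,\{D\}=(\mathbf{assume}\ b;D)^*;\mathbf{assume}\ \neg b.$$
Abbreviate these commands by $\mathit{If}$ and $W$. HHL has the following rules [12, Sect. 5]:

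$$\frac{\{I\}\,\mathit{If}\,\{I\}\quad\{I\}\,\mathbf{assume}\ \neg b\,\{Q\}\quad\text{no }\forall\langle\cdot\rangle\text{ below an }\exists\text{ in }Q}{\{I\}\,W\,\{Q\}}\ (\textit{While-}\forall^*\exists^*)$$

$$\frac{\{\exists\langle\varphi\rangle.\,P_\varphi\wedge b(\varphi)\wedge m=e(\varphi)\}\,\mathit{If}\,\{\exists\langle\varphi\rangle.\,P_\varphi\wedge e(\varphi)\prec m\}\quad\{P_\varphi\}\,W\,\{Q_\varphi\}}{\{\exists\langle\varphi\rangle.P_\varphi\}\,W\,\{\exists\langle\varphi\rangle.Q_\varphi\}}\ (\textit{While-}\exists)$$

Here $\prec$ is well-founded and $m$ is a fresh parameter. In the second premise of *While-*$\exists$, we read the look-ups $\varphi(z)$ as fresh parameters. We allow the variant $e$ to mention logical variables. This is sound: finitely many uses of the first premise lead to a witness $\varphi$ with $\neg b(\varphi)$, unrolling does not change the result of $W$, and $\varphi$ belongs to that result.

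Dardinier and Müller report that their loop rules handled the practical syntactic assertions they encountered. Over the usual numeric structures, these two rules handle all of them.

**Theorem 7. Completeness without *Closure*.** *Suppose $\mathfrak A$ has a definable well-founded relation $\prec$ with an infinite chain $a_0\prec a_1\prec\cdots$. Replace* IterAll, IterZero *and* Closure *by the two rules above. Then every valid triple whose command iterates only through while loops is derivable.*

For example, in $\mathbb Z$, $\mathbb Q$ or $\mathbb R$ with $0,1,+,<$, one can let $a\prec a'$ mean $0\le a\wedge a+1\le a'$.

*Proof.* Choose a command that has as subcommands both the given command and the conditionals $\mathit{If}$ of all its loops. Let $\theta$ be its clock sentence together with $\forall n\in N.\ n\prec n^+$. The $a_k$ are distinct by well-foundedness, so $\theta$ holds in a standard expansion with $\underline k=a_k$. Every expansion satisfying $\theta$ is standard, since the predecessors of a nonstandard element would form an infinite descending chain.

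We follow the proof of Thm. 2 with this $\theta$. Lemmas 3–5 and the cases for atomic commands, sequences and choices use no iteration rule. It remains to derive (5) and (6) for $W$, assuming that $D$, and hence $\mathit{If}$, is good.

For (5), use *While-*$\forall^*\exists^*$ with $I=\mathit{Tab}\wedge\neg\mathit{Pre}_W(\bar v,\bar w)$. Its premises are valid, hence derivable, by Lemma 3 and because $[\![\mathit{If};W]\!]=[\![W]\!]$ and $[\![\mathbf{assume}\ \neg b]\!]\subseteq[\![W]\!]$. With $I=\mathit{Tab}$, the same rule gives $\vdash\{\mathit{Tab}\}\,W\,\{\Box\neg b\}$.

For (6), take a fresh logical variable $c$. Apply *Table* with $\bar z$, $c$ and $\forall m.\Diamond(c=m)$ in the roles of $\bar x$, $\bar t$ and $\Theta$. This lets us strengthen the precondition by
$$\mathit{Free}=\forall m.\ \forall\langle\varphi\rangle\exists\langle\psi\rangle.\ \psi(\bar z)=\varphi(\bar z)\wedge\psi(c)=m.$$
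Like $\mathit{Full}$, this assertion is preserved by commands over $\bar x$. Let $D'=\mathbf{assume}\ b;D$. We use *While-*$\exists$ with variant $c$ and
$$\begin{aligned}P_\varphi&=\mathit{Tab}\wedge\mathit{Free}\wedge\neg b(\bar v)\wedge\varphi(\bar y)=\bar w\wedge J_{D'}(\varphi(c),\varphi(\bar x),\bar v)^\circ,\\ Q_\varphi&=b(\varphi)\vee\varphi(\bar z)=\bar v\bar w.\end{aligned}$$
The last conjunct of $P_\varphi$ says that, for some $k$, $\varphi(c)=\underline k$ and $k$ executions of $D'$ lead from $\varphi(\bar x)$ to $\bar v$.

If $b(\varphi)$ holds, then $k>0$. So $\mathit{If}$ can take $\varphi$ to a state from which $k-1$ executions of $D'$ lead to $\bar v$. The resulting set is nonempty, so its table is unchanged by Lemma 3. By $\mathit{Free}$, it contains a copy of that state, agreeing on $\bar z$, with $c=\underline{k-1}\prec\underline k$. Hence the first premise is valid. It is derivable because its precondition entails $\mathit{Tab}$.

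If $b(\varphi)$ fails, then $k=0$. Hence $P_\varphi\models Q_\varphi$, and the second premise follows by *Pure* and *Cons*.

Finally, $\mathit{Tab}\wedge\mathit{Pre}_W(\bar v,\bar w)\wedge\mathit{Free}$ entails $\exists\langle\varphi\rangle.P_\varphi$, and $(\exists\langle\varphi\rangle.Q_\varphi)\wedge\Box\neg b$ entails $\Diamond(\bar z=\bar v\bar w)$. So *And* and *Cons* give (6). ∎

## 6 Related Work

*Logics over sets of states.* The language, the assertions and all rules except *Closure* come from HHL [12]. Outcome Logic [22] and the hyperlogics of Cousot and Wang [9] also have completeness theorems with semantic assertions. Zhang et al. [21] give a semantic weakest-precondition calculus for hyperproperties. Cousot and Wang note that HHL's $\forall^*\exists^*$ rule is incomplete. Thm. 7 concerns its combination with *While-*$\exists$, logical updates and the rules for connectives.

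The closest result is the relative completeness of RHHL [11, Thm. 3.11]. Its authors contrast it with HHL, and attribute the gain to running the branches of a conditional as additional programs. Our results show that one set of states suffices once HHL's compositionality rules are admitted; we make no such claim for its core rules alone. They also apply where weakest preconditions are not expressible. On the other hand, RHHL relates several programs and is mechanized, whereas we treat one program and our proofs are not mechanized.

*Expressiveness in Hoare logic.* The outline of Thm. 2 follows Cook [8] and the weakest-precondition argument of Clarke [7]. Wand [20] and Bergstra and Tucker [4] give structures over which Hoare logic is incomplete. Bergstra and Tucker [3] show that expressiveness is not necessary for its completeness. Blass and Gurevich [6] remove the hypothesis by adding fixed points to the assertion language, and Leivant [16] characterizes provability in Hoare logic using relation variables. We leave the assertion language unchanged and let the set of states play the role of a relation variable. The inclusion $[\![C^*;C]\!]\subseteq[\![C^*]\!]$ behind *Closure* also underlies the unrolling rule of Incorrectness Logic [17].

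*Model theory.* Implicit definability goes back to Beth [5]. Ours is relative to a single structure, so it does not reduce to explicit definability. The proof of Thm. 3 adapts the standard overspill argument for recursive saturation [14]. Running loops along a possibly nonstandard clock, as in Thm. 4, is an idea from nonstandard dynamic logic [1].

## 7 Conclusion and Future Work

Finite proofs with syntactic hyper-assertions suffice well beyond expressive structures. Our rules are complete exactly when the semantics of commands is implicitly definable, and over countable structures no sound effective system is complete in any further case.

The system that outperforms ours in Prop. 1 is tailored to one uncountable structure. We do not know whether a single effective system that is sound over all structures can be complete over a structure where ours is not. It would also be interesting to extend the classification to hyperproperties of non-terminating executions.

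## References

[1] H. Andréka, I. Németi, I. Sain. A complete logic for reasoning about programs via nonstandard model theory I, II. *Theor. Comput. Sci.* 17, 1982.

[2] J. Barwise, J. Schlipf. An introduction to recursively saturated and resplendent models. *J. Symb. Log.* 41, 1976.

[3] J. A. Bergstra, J. V. Tucker. Expressiveness and the completeness of Hoare's logic. *J. Comput. Syst. Sci.* 25, 1982.

[4] J. A. Bergstra, J. V. Tucker. Some natural structures which fail to possess a sound and decidable Hoare-like logic for their while-programs. *Theor. Comput. Sci.* 17, 1982.

[5] E. W. Beth. On Padoa's method in the theory of definition. *Indag. Math.* 15, 1953.

[6] A. Blass, Y. Gurevich. Existential fixed-point logic. In *Computation Theory and Logic*, LNCS 270, 1987.

[7] E. M. Clarke. Programming language constructs for which it is impossible to obtain good Hoare axiom systems. *J. ACM* 26, 1979.

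[8] S. A. Cook. Soundness and completeness of an axiom system for program verification. *SIAM J. Comput.* 7, 1978.

[9] P. Cousot, J. Wang. Calculational design of hyperlogics by abstract interpretation. *POPL*, 2025. arXiv:2411.11113.

[10] W. Craig, R. L. Vaught. Finite axiomatizability using additional predicates. *J. Symb. Log.* 23, 1958.

[11] T. Dardinier, M. Martinček, P. Müller. Hyper Hoare Logic, relationally (extended version). arXiv:2612.08364, 2026.

[12] T. Dardinier, P. Müller. Hyper Hoare Logic: (dis-)proving program hyperproperties. *PLDI*, 2024. Extended version: arXiv:2301.10037.

[13] J. Y. Halpern. Presburger arithmetic with unary predicates is $\Pi^1_1$ complete. *J. Symb. Log.* 56, 1991.

[14] R. Kaye. *Models of Peano Arithmetic*. Oxford University Press, 1991.

[15] S. C. Kleene. Finite axiomatizability of theories in the predicate calculus using additional predicate symbols. *Mem. Amer. Math. Soc.* 10, 1952.

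[16] D. Leivant. A foundational characterization of Hoare Logic. arXiv:2605.13944, 2026.

[17] P. W. O'Hearn. Incorrectness logic. *POPL*, 2020.

[18] J.-P. Ressayre. Models with compactness properties relative to an admissible language. *Ann. Math. Logic* 11, 1977.

[19] H. Rogers. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.

[20] M. Wand. A new incompleteness result for Hoare's system. *J. ACM* 25, 1978.

[21] L. Zhang, N. Zilberstein, B. L. Kaminski, A. Silva. Quantitative weakest hyper pre: unifying correctness and incorrectness hyperproperties via predicate transformers. *OOPSLA*, 2024. arXiv:2404.05097.

[22] N. Zilberstein. Outcome Logic: a unified approach to the metatheory of program logics with branching effects. *ACM Trans. Program. Lang. Syst.*, 2025. arXiv:2401.04594.
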